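\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title{A short proof of the Corson--Hojka theorems on reduced suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
For Hausdorff spaces that are first countable at the basepoint, Corson and Hojka showed that the fundamental group of the reduced suspension either contains the harmonic archipelago group or also arises from a totally path disconnected space. They identified the topological condition that decides between the two cases, and classified the groups in the second. We give short proofs of these theorems. One cutting argument on the square supplies every injectivity statement about suspensions, and the classification comes down to two cardinal numbers. The Hausdorff hypothesis can be weakened to $T_1$.
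\end{abstract}

\maketitle

\section{Introduction}

The reduced suspension of a well-pointed space has a free fundamental group, with one generator for each path component that misses the basepoint. With no hypothesis on the basepoint, a loop may run through infinitely many suspension lines, and much larger groups appear. A convergent sequence suspends to the \emph{Hawaiian earring}, whose group is uncountable but still residually free. The topologist's sine curve suspends, up to homotopy, to the \emph{harmonic archipelago} $HA$, whose group contains the rationals \cite{CHM}.

Corson and Hojka \cite{CH} proved that these two examples represent the two sides of a dichotomy, and they classified the groups on the earring side. Our purpose is to give simpler proofs of both results. We write $G(X)$ for the fundamental group of the reduced suspension of a pointed space $(X,x)$.

\begin{bigtheorem}[Corson--Hojka]\label{thmA}
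Suppose that $X$ and $Y$ are totally path disconnected, and first countable at their basepoints $x$ and $y$. The groups $G(X)$ and $G(Y)$ are isomorphic exactly when some bijection $f:(X,x)\to(Y,y)$ is continuous at $x$ and has an inverse that is continuous at $y$.
\end{bigtheorem}

\begin{definition}
A \textbf{horseshoe} in $(X,x)$ consists of a neighbourhood $V$ of $x$ and two sequences $x_n\to x$ and $y_n\to x$ in $V$ such that, for every $n$, the points $x_n$ and $y_n$ are joined by a path in $X$ but by no path in $V$. A \textbf{horseshoe space} is a pointed space that has a horseshoe.
\end{definition}

\begin{bigtheorem}[Corson--Hojka]\label{thmB}
Let $X$ be a $T_1$ space, first countable at its basepoint $x$. Then these conditions are equivalent:
\begin{enumerate}
\item $(X,x)$ has a horseshoe;
\item $G(X)$ has a subgroup isomorphic to $\pi_1(HA)$;
\item $G(X)$ has a subgroup isomorphic to $\Q$;
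\item some nontrivial element of $G(X)$ is infinitely divisible, that is, it is an $n$th power for infinitely many $n$;
\item $G(X)$ is not isomorphic to $G(Y)$ for any totally path disconnected pointed space $Y$.
\end{enumerate}
\end{bigtheorem}

In \cite{CH} the spaces are also assumed to be Hausdorff. We allow an arbitrary totally path disconnected $Y$ in (5). When (5) fails, the $Y$ we exhibit is a subspace of $X$, so for Hausdorff $X$ one may equally require $Y$ to be Hausdorff and first countable at its basepoint.

The original proof of Theorem \ref{thmB} attaches an infinite graph to the image of a nulhomotopy and applies K\"onig's lemma to it. It also normalizes horseshoes by a case analysis with repeated use of Ramsey's theorem, and needs a further argument to move a nulhomotopy into the suspension of a neighbourhood. Our main observation is that one need only consider path components whose closures miss the basepoint (Lemma \ref{good}). For these, a nulhomotopy can be cut down to one in a finite wedge of circles by a single formula (Lemma \ref{cut}). The original proof of Theorem \ref{thmA} uses Eda's theorem on homomorphisms into free products \cite{E} and a case analysis of sequences of cardinals. We use winding numbers and one back-and-forth construction instead.

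Several ideas are kept from \cite{CH}: the cycle of implications, the stretching of the suspension coordinate, the directed union in Proposition \ref{union}, the subspace in Proposition \ref{fivetoone}, and the homomorphism in Proposition \ref{onetotwo}. The finiteness step in Lemma \ref{cut} is akin to their argument for moving a nulhomotopy, and back-and-forth occurs in one of their cases. For Hausdorff spaces Lemma \ref{straight} is a theorem of Brazas and Gillespie \cite[Theorem 3.4]{BG}, on which \cite{CH} relies; we prove it by one explicit homotopy. The nested products of Lemma \ref{nested} and their use in Lemma \ref{slender} go back to Higman \cite{Hi}, and the norm estimate there is of the kind used by Dudley \cite{D}. The only results we quote without proof are the standard descriptions of the earring and archipelago groups in Theorem \ref{classical}.

Section \ref{Prelim} contains the three lemmas that the two proofs share. Sections \ref{secA} and \ref{secB} treat Theorems \ref{thmA} and \ref{thmB} respectively.

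\section{Notation and Preliminaries}\label{Prelim}

From now on $(X,x)$ is a pointed $T_1$ space. This covers all totally path disconnected spaces: if $p\in\overline{\{q\}}$, then sending $0$ to $p$ and $(0,1]$ to $q$ defines a path. First countability is assumed only where stated, and then $X=U_0\supseteq U_1\supseteq\cdots$ is a basis of open neighbourhoods of $x$. We write $I=[0,1]$, and ``almost all'' means all but finitely many. Loops and homotopies are based. A map and the homomorphism it induces are denoted by the same letter.

\begin{definition}
A set $A\subseteq X$ is \textbf{remote} if $x\notin\overline A$. A set $K\subseteq X\setminus\{x\}$ is \textbf{null} if it is countable and every neighbourhood of $x$ contains almost all of its points.
\end{definition}

The reduced suspension $\Sigma X$ is obtained from $X\times[-1,1]$ by collapsing the closed set $(X\times\{\pm1\})\cup(\{x\}\times[-1,1])$ to the basepoint $*$. Let $p\wedge l$ be the image of $(p,l)$, and put $p\wedge l=*$ for $|l|>1$. The tube lemma gives:
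\begin{equation}\label{tube}
\begin{gathered}
\text{every neighbourhood of $*$ contains $U\wedge[-1,1]$}\\
\text{for some neighbourhood $U$ of $x$.}
\end{gathered}
\end{equation}
The \textbf{stretch} $\sigma(p\wedge l)=p\wedge 2l$ is homotopic to the identity through the maps $p\wedge l\mapsto p\wedge(1+s)l$, $s\in I$.

Let $g$ be a map from $I$ or $I^2$ to $\Sigma X$. Its \textbf{coordinates} $c,h$ are defined by $g(z)=c(z)\wedge h(z)$ wherever $g(z)\neq *$. Where $g(z)=*$ we put $c(z)=x$ and leave $h$ undefined. Both coordinates are continuous on the open set where $c\neq x$. The \textbf{belt} of $g$ is the set $Z=g^{-1}(X\wedge[-\frac12,\frac12])$. If $A\subseteq X$ is closed, then $A\wedge[-\frac12,\frac12]$ is closed in $\Sigma X$, and its preimage under $g$ is $Z\cap c^{-1}(A)$. Therefore
\begin{equation}\label{belt}
\text{$Z$ is compact and the restriction of $c$ to $Z$ is continuous.}
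\end{equation}

We will use the following \textbf{pasting principle}. Let $\phi$ be a function from a space to a pointed space. Suppose that $\phi$ restricts continuously to each of a family of closed sets $Q_i$, and sends every point outside the interiors of the $Q_i$ to the basepoint. If each open neighbourhood $N$ of the basepoint contains $\phi(Q_i)$ for almost all $i$, then $\phi$ is continuous. Indeed, the complement of $\phi^{-1}(N)$ is a finite union of closed sets.

For a countable set $K$, taken with the discrete topology, let $E_K$ be the one-point compactification of $K\times(-1,1)$. It is a finite wedge of circles or a Hawaiian earring, and we use the symbols $*$, $p\wedge l$ and $\sigma$ for it as well. Let $\lambda_p(t)=p\wedge(2t-1)$ and $a_p=[\lambda_p]$. For $S\subseteq K$, let $\rho_S:E_K\to E_S$ collapse the circles not indexed by $S$. When $S$ is finite, $\pi_1(E_S)$ is the free group $F(S)$ on the $a_p$, $p\in S$.

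\begin{theorem}\label{classical}
Let $K$ be a countable set.
\begin{enumerate}[(a)]
\item If $w\in\pi_1(E_K)$ and $\rho_S(w)=1$ for all finite $S\subseteq K$, then $w=1$.
\item If $S\subseteq K$ is finite, then $\pi_1(E_K)=F(S)*\pi_1(E_{K\setminus S})$.
\item If $K$ is infinite, then $\pi_1(HA)\cong\pi_1(E_K)/\langle\langle a_p:p\in K\rangle\rangle$.
\end{enumerate}
\end{theorem}

Part (a) is due to Griffiths \cite{G} and Morgan and Morrison \cite{MM}; see \cite{dS} for a short proof. Part (b) is van Kampen's theorem for attaching finitely many $1$-cells. Part (c) is \cite[Theorem 5 and Proposition 13]{CHM}.

A null set $K\subseteq X$ gives a map $j_K:E_K\to\Sigma X$, $p\wedge l\mapsto p\wedge l$, which is continuous by \eqref{tube} and the pasting principle. The next two lemmas control its image and its kernel on fundamental groups.

\begin{lemma}\label{straight}
Every element of $G(X)$ lies in $j_K(\pi_1(E_K))$ for some null set $K$.
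\end{lemma}

\begin{proof}
Let $\gamma$ be a loop with coordinates $c,h$. Put $\ell=2h$ and
\[
T=\{t\in I: c(t)\neq x,\ |\ell(t)|<1\}.
\]
This is an open subset of $(0,1)$, and $\sigma\gamma$ equals $c\wedge\ell$ on $T$ and $*$ elsewhere. By \eqref{belt}, $\overline T$ lies in the belt and $c$ restricts continuously to $\overline T$. At each point of $\overline T\setminus T$, either $c=x$ or $\ell=\pm1$.

Call a component $J=(a,b)$ of $T$ a \emph{crossing} if $\ell$ is $1$ at one endpoint and $-1$ at the other. For any other component $J$, choose $\epsilon_J\in\{\pm1\}$ that agrees with $\ell$ at each endpoint where $\ell$ is defined. Set
\[
\Gamma(t,s)=
\begin{cases}
c((1-s)t+sa)\wedge\ell(t) & \text{if $t$ lies in a crossing $(a,b)$},\\
c(t)\wedge((1-s)\ell(t)+s\epsilon_J) & \text{if $t$ lies in another component $J$},\\
* & \text{if } t\notin T.
\end{cases}
\]
The restriction of $\Gamma$ to each $\overline J\times I$ is continuous: the formula for $J$ remains valid at an endpoint where $\ell$ is defined, and \eqref{tube} applies at an endpoint where $c=x$.

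To prove that $\Gamma$ is continuous it thus suffices, after passing to subsequences, to consider $(t_i,s_i)\to(t,s)$ with the $t_i$ in pairwise distinct components $J_i$. Then the intervals $\overline{J_i}$ shrink to $t\in\overline T\setminus T$, so the first entry in the formula for $\Gamma(t_i,s_i)$ tends to $c(t)$. If $c(t)=x$, then $\Gamma(t_i,s_i)\to *$ by \eqref{tube}. Otherwise $\ell$ is continuous near $t$ and $\ell(t)=\pm1$. For large $i$, then, $J_i$ is not a crossing and $\epsilon_{J_i}=\ell(t)$. The second entry tends to $\ell(t)$, and again $\Gamma(t_i,s_i)\to *$.

We have also just seen that distinct crossings can accumulate only where $c=x$. For a crossing $J=(a,b)$ put $p_J=c(a)\neq x$. By compactness, every neighbourhood of $x$ contains $p_J$ for almost all crossings $J$. So the $p_J$ form a null set $K$, and, as $X$ is $T_1$, each point of $K$ comes from only finitely many crossings. Let $\delta(t)=p_J\wedge\ell(t)$ on each crossing $J$, and $\delta(t)=*$ elsewhere. By the pasting principle $\delta$ is a loop in $E_K$, and $\Gamma$ is a homotopy from $\sigma\gamma$ to $j_K\delta$.
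\end{proof}

\begin{lemma}\label{cut}
Let $V$ be an open neighbourhood of $x$, and let $K\subseteq L$ be null sets contained in $V$. Suppose that for each $p\in K$ the path component $C_p$ of $p$ in $V$ is remote and meets $L$ only in $p$. If $w\in\pi_1(E_L)$ and $j_L(w)=1$ in $G(X)$, then $\rho_{K\setminus K_0}(w)=1$ for some finite $K_0\subseteq K$. If $V=X$, one can take $K_0=\emptyset$.
\end{lemma}

\begin{proof}
Let $\delta$ represent $w$, and let $H:I^2\to\Sigma X$ be a nulhomotopy of $j_L\delta$, with coordinates $c,h$ and belt $Z$. The set $O=c^{-1}(V\setminus\{x\})$ is open in $I^2$. As $C$ runs through the path components of $V$, the sets $O_C=O\cap c^{-1}(C)$ partition $O$. Each is a union of path components of $O$, and is therefore open.

The compact sets $\partial I^2\cup H^{-1}(*)$ and $Z\cap c^{-1}(X\setminus V)$ are disjoint. Choose an open $P\subseteq I^2$ that contains the first and whose closure misses the second, taking $P=I^2$ if $V=X$. Every point of $Z\cap\overline P$ at which $c\neq x$ lies in $O$. In particular the compact set $Z\cap(\overline P\setminus P)$ lies in $O$, so it meets only finitely many $O_C$. Let $K_0$ be the finite set of $p\in K$ for which it meets $O_{C_p}$. If $V=X$, then $K_0$ is empty.

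Let $p\in K\setminus K_0$. Since $x\notin\overline{C_p}$, the compact set $Z\cap\overline P\cap c^{-1}(\overline{C_p})$ also lies in $O$. Removing the open sets $O_C$ with $C\neq C_p$ from it shows that
\[
Z_p=Z\cap\overline P\cap O_{C_p}
\]
is compact. Moreover $Z_p\subseteq P\cap O_{C_p}$, because $p\notin K_0$.

Given a finite $S\subseteq K\setminus K_0$, define $H_S:I^2\to E_S$ by
\[
H_S(z)=
\begin{cases}
p\wedge 2h(z) & \text{if } z\in P\cap O_{C_p} \text{ and } p\in S,\\
* & \text{otherwise}.
\end{cases}
\]
This function is continuous on each of the open sets $P\cap O_{C_p}$, $p\in S$, and constant on the open set $I^2\setminus\bigcup_{p\in S}Z_p$. These sets cover the square, so $H_S$ is continuous. Since $\partial I^2\subseteq P$ and $C_p\cap L=\{p\}$, it is a nulhomotopy of $\sigma\rho_S\delta$. Hence $\rho_S(w)=1$ for every such $S$, and Theorem \ref{classical}(a) gives $\rho_{K\setminus K_0}(w)=1$.
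\end{proof}

\begin{lemma}\label{nested}
Let $\gamma_0,\gamma_1,\dots$ be loops in a pointed space, and suppose that each neighbourhood of the basepoint contains the image of $\gamma_n$ for almost all $n$. For any positive integers $k_0,k_1,\dots$ there are elements $w_n$ of the fundamental group with $w_n=[\gamma_n]\,w_{n+1}^{k_n}$ for all $n$.
\end{lemma}

\begin{proof}
Divide $I$ into $k_n+1$ equal intervals and run through $\gamma_n$ on the first. Treat each of the other $k_n$ intervals in the same way with $n+1$ in place of $n$, and continue indefinitely. Send the points that never receive a value to the basepoint. Each index $m\geq n$ is used only finitely often, so the pasting principle shows that the result is a loop. Let $w_n$ be its class. The relations hold by construction.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

We begin with a description of the group.

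\begin{proposition}\label{union}
If $X$ is totally path disconnected, then $j_K:\pi_1(E_K)\to G(X)$ is injective for every null set $K$, and $G(X)$ is the directed union of the images.
\end{proposition}

\begin{proof}
For each $p\neq x$ the set $\{p\}$ is a remote path component. Injectivity is thus Lemma \ref{cut} with $V=X$ and $L=K$. The rest follows from Lemma \ref{straight}, since the union of two null sets is null.
\end{proof}

For such $X$ we regard the groups $\pi_1(E_K)$ as subgroups of $G(X)$. One direction of Theorem \ref{thmA} is now immediate. A bijection $f$ as in the theorem matches the null sets of $X$ with those of $Y$. Relabelling circles gives isomorphisms $\pi_1(E_K)\to\pi_1(E_{f(K)})$ that commute with inclusions, and together these form an isomorphism $G(X)\to G(Y)$.

For the other direction, assume for the rest of the section that $X$ and $Y$ are as in Theorem \ref{thmA}. Given a neighbourhood $U$ of the basepoint, let $\kappa(U)$ be the least cardinal that is not the cardinality of a remote subset of $U$. Subsets of remote sets are remote, so $U$ has a remote subset of cardinality $\mu$ if and only if $\mu<\kappa(U)$. Let $\kappa_0(X)$ be the least value of $\kappa(U)$ over all neighbourhoods $U$ of $x$.

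\begin{lemma}\label{backforth}
If $\kappa(X)=\kappa(Y)$ and $\kappa_0(X)=\kappa_0(Y)$, then there is a bijection $f$ as in Theorem \ref{thmA}.
\end{lemma}

\begin{proof}
Choose neighbourhoods $U$ of $x$ and $V$ of $y$ at which the minima are attained. By symmetry we may assume $|X\setminus U|\leq|Y\setminus V|$. Put $B_0=Y\setminus V$. Since $\kappa(X)=\kappa(Y)$, the space $X$ has a remote subset of cardinality $|B_0|$. Using its points, enlarge $X\setminus U$ to a remote set $A_0$ with $|A_0|=|B_0|$, and fix a bijection $A_0\to B_0$.

Suppose we have a bijection $A\to B$ between remote sets $A\supseteq A_0$ and $B\supseteq B_0$. Let $R\subseteq X$ be remote. Then $R\setminus A$ is a remote subset of $U$, so
\[
|R\setminus A|<\kappa(U)=\kappa_0(Y)\leq\kappa(Y\setminus B).
\]
Hence we can extend the bijection by mapping $R\setminus A$ bijectively onto a remote subset of $Y\setminus B$. In the same way we can extend it so that its range contains any given remote subset of $Y$.

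Make these two kinds of extension alternately, running through the complements of the members of countable neighbourhood bases at $x$ and at $y$. The union is a bijection $X\setminus\{x\}\to Y\setminus\{y\}$ under which images and preimages of remote sets are remote. Setting $f(x)=y$ completes the construction.
\end{proof}

It remains to recover the two cardinals from the group. For $g\in\pi_1(E_K)\leq G(X)$ and $p\neq x$, let $e_p(g)\in\Z$ be the winding number of $g$ around the circle indexed by $p$, taken to be $0$ if $p\notin K$. It does not depend on $K$. A remote set $A$ meets each null set in a finite set, so we obtain a homomorphism
\[
e_A=(e_p)_{p\in A}:G(X)\to\Z^{(A)}
\]
to the free abelian group on $A$. It sends the $a_p$, $p\in A$, to the standard basis, and the other $a_p$ to $0$.

\begin{lemma}\label{slender}
Every homomorphism $\phi$ from $G(X)$ to a free abelian group factors through $e_A$ for some remote set $A$.
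\end{lemma}

\begin{proof}
Let $G_n$ be the union of the groups $\pi_1(E_K)$ over all null $K\subseteq U_n$. We claim that $\phi$ vanishes on some $G_n$. If not, choose $g_n\in G_n$ with $\phi(g_n)\neq0$. Let $\|\cdot\|$ be the $\ell^1$-norm with respect to a basis of the target, and put $k_n=\|\phi(g_n)\|+2$. By \eqref{tube} and Lemma \ref{nested} there are $w_n\in G(X)$ with $w_n=g_nw_{n+1}^{k_n}$. Their images $v_n=\phi(w_n)$ satisfy $v_n=\phi(g_n)+k_nv_{n+1}$. If $v_{n+1}\neq0$, then
\[
\|v_n\|\geq k_n\|v_{n+1}\|-\|\phi(g_n)\|\geq2\|v_{n+1}\|.
\]
Thus $\|v_n\|\geq2\|v_{n+1}\|$ for all $n$. So $v_n=0$ for large $n$, and then $\phi(g_n)=0$ for large $n$, a contradiction.

Let $\phi$ vanish on $G_n$, and put $A=X\setminus U_n$. By Theorem \ref{classical}(b), $G(X)$ is generated by $G_n$ and the $a_p$ with $p\in A$. The identity $\phi(g)=\sum_{p\in A}e_p(g)\phi(a_p)$ holds for these generators, and hence for all $g$.
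\end{proof}

Now let $\psi:G(X)\to G(Y)$ be an isomorphism, and let $V$ be a neighbourhood of $y$. By Lemma \ref{slender} there is a neighbourhood $U$ of $x$ such that
\begin{equation}\label{tail}
e_{Y\setminus V}\,\psi(a_p)=0\qquad\text{for all } p\in U\setminus\{x\}.
\end{equation}
If $V=Y$, we take $U=X$. Let $A\subseteq U$ be remote. Lemma \ref{slender}, applied to $e_A\psi^{-1}$, gives a remote set $B\subseteq Y$ and a homomorphism $\theta:\Z^{(B)}\to\Z^{(A)}$ with $e_A=\theta e_B\psi$. By \eqref{tail} the elements $e_B\psi(a_p)$, $p\in A$, lie in $\Z^{(B\cap V)}$. They are linearly independent, because $\theta$ carries them to the basis of $\Z^{(A)}$. Therefore $|A|\leq|B\cap V|<\kappa(V)$.

This proves $\kappa(U)\leq\kappa(V)$, and so $\kappa(X)\leq\kappa(Y)$ and $\kappa_0(X)\leq\kappa_0(Y)$. The opposite inequalities hold by symmetry, and Lemma \ref{backforth} finishes the proof of Theorem \ref{thmA}. \qed

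\section{Proof of Theorem \ref{thmB}}\label{secB}

In this section $X$ is first countable at $x$. We prove (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5)$\Rightarrow$(1)$\Rightarrow$(2).

The implication (2)$\Rightarrow$(3) is the fact, proved in \cite{CHM}, that $\Q$ embeds in $\pi_1(HA)$. For completeness, apply the construction of Lemma \ref{nested} in $E_\N$ with $\gamma_n=\lambda_n$ and $k_n=n+1$. In the quotient of Theorem \ref{classical}(c) we have $w_n=w_{n+1}^{n+1}$, so $1/n!\mapsto w_n$ defines a homomorphism $\Q\to\pi_1(HA)$. The element $w_0^m$ winds $m\cdot n!$ times around the $n$th circle, whereas an element of $\langle\langle a_n:n\in\N\rangle\rangle$ has winding number $0$ around almost all circles. So the kernel meets $\Z$ trivially, and is therefore trivial.

The implication (3)$\Rightarrow$(4) is clear, and the next proposition gives (4)$\Rightarrow$(5).

\begin{proposition}\label{fourtofive}
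If $Y$ is a totally path disconnected pointed space, then no nontrivial element of $G(Y)$ is infinitely divisible.
\end{proposition}

\begin{proof}
Let $g\neq1$. By Proposition \ref{union} and Theorem \ref{classical}(a), $g$ lies in some $\pi_1(E_K)$ and $\rho_S(g)\neq1$ for some finite $S\subseteq K$. The homomorphisms $\rho_S:\pi_1(E_L)\to F(S)$, for null $L\supseteq K$, fit together to give a homomorphism $G(Y)\to F(S)$. A nontrivial element of a free group is an $n$th power for only finitely many $n$, so the same is true of $g$.
\end{proof}

The remaining two implications rest on the following lemma. Call a horseshoe $(V,(x_n),(y_n))$ \textbf{good} if $V$ is open and the path component of each $x_n$ in $V$ is remote.

\begin{lemma}\label{good}
Each of the following conditions implies that $X$ has a good horseshoe:
\begin{enumerate}[(a)]
\item some open neighbourhood $U$ of $x$ has a path component $C$ with $x\in\overline C\setminus C$;
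\item $X$ has a horseshoe.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $C_0=C$. For as long as possible, choose a path component $C_{k+1}$ of $U\cap U_{k+1}$ that lies in $C_k$ and is not remote. Suppose this never stops. Pick $z_k\in C_k$ and join $z_k$ to $z_{k+1}$ by a path in $C_k\subseteq U_k$. These paths concatenate to a path in $U$ from $z_0$ to $x$, contrary to $x\notin C$.

So the process stops at some $C_k$, and every path component of $V=U\cap U_{k+1}$ that meets $C_k$ is remote. Since $C_k$ is not remote, there is a sequence $x_n\to x$ in $C_k\cap V$. For each $n$, choose $m>n$ so large that $x_m$ is outside the remote path component of $x_n$ in $V$, and put $y_n=x_m$. All these points lie in the path connected set $C_k$, so we have a good horseshoe.

(b) Take a horseshoe $(V,(x_n),(y_n))$. After passing to the interior of $V$ and dropping finitely many terms, we may assume that $V$ is open. By (a) we may also assume that all path components of $V$ other than that of $x$ are remote. For each $n$, at least one of $x_n$ and $y_n$ lies in such a component. Interchanging the two where necessary makes the horseshoe good.
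\end{proof}

The next proposition is (5)$\Rightarrow$(1) in contrapositive form. The subspace in its proof is the \emph{tight section} of \cite{CH}.

\begin{proposition}\label{fivetoone}
If $X$ has no horseshoe, then there is a totally path disconnected subspace $Y$ containing $x$ whose inclusion induces an isomorphism $G(Y)\to G(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{good}(a), each path component $C$ of $X$ that misses $x$ is remote. Choose a point of $C\cap U_n$, where $n$ is the largest index for which this set is nonempty. From the path component of $x$, choose $x$. The chosen points form a totally path disconnected subspace $Y$. If $r(p)$ denotes the point chosen from the path component of $p$, then $r(U_n)\subseteq U_n$ for all $n$.

By Lemma \ref{straight}, any element of $G(Y)$ comes from some $w\in\pi_1(E_K)$ with $K\subseteq Y$ null. The points of $K$ lie in distinct remote path components of $X$. So if $w$ becomes trivial in $G(X)$, then $w=1$ by Lemma \ref{cut} with $V=X$ and $L=K$. This proves injectivity.

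For surjectivity, let $K=\{p_0,p_1,\dots\}$ be a null set in $X$, finite or infinite, listed without repetition. For each $k$, the points $p_n$ and $r(p_n)$ lie in $U_k$ for almost all $n$. They are also joined by a path in $U_k$ for almost all $n$, since otherwise the exceptional pairs would give a horseshoe. Let $\alpha_n$ be a path from $p_n$ to $r(p_n)$ in $U_k$, with $k\leq n$ as large as possible. Then every neighbourhood of $x$ contains almost all of the paths $\alpha_n$. By \eqref{tube} and the pasting principle,
\[
(p_n\wedge l,\,s)\longmapsto\alpha_n(s)\wedge l
\]
is a homotopy $E_K\times I\to\Sigma X$ that starts at $j_K$. Its final map factors through the map $E_K\to\Sigma Y$, $p\wedge l\mapsto r(p)\wedge l$, which is continuous for the same reason. Thus $j_K(\pi_1(E_K))$ lies in the image of $G(Y)$, and Lemma \ref{straight} gives surjectivity.
\end{proof}

Finally we prove (1)$\Rightarrow$(2).

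\begin{proposition}\label{onetotwo}
If $X$ has a horseshoe, then $\pi_1(HA)$ embeds in $G(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{good}(b) there is a good horseshoe $(V,(x_n),(y_n))$. Let $C_n$ be the path component of $x_n$ in $V$. Being remote, $C_n$ contains $x_m$ or $y_m$ for only finitely many $m$. In particular, no path component occurs infinitely often among the $C_m$. So for fixed $n$ and all large $m$, we have $x_m,y_m\notin C_n$ and $x_n,y_n\notin C_m$. After passing to a subsequence, we may therefore assume that $C_n$ contains no $y_m$ at all, and no $x_m$ with $m\neq n$. Lemma \ref{cut} now applies to the null sets
\[
K=\{x_n:n\in\N\},\qquad L=\{x_n,y_n:n\in\N\}\setminus\{x\}.
\]

Let $\tau:E_K\to E_L$ send the circle $\lambda_{x_n}$ to the loop $\lambda_{x_n}\lambda_{y_n}^{-1}$, where $\lambda_x$ means the constant loop. Each point of $L$ occurs only finitely often in the two sequences, so $\tau$ is continuous by the pasting principle. No $y_n$ lies in $K$, so $\rho_K\tau$ sends each circle to itself followed by a constant loop. Hence $\rho_K\tau$ is homotopic to the identity.

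Consider $\Phi=j_L\tau:\pi_1(E_K)\to G(X)$. If $\alpha$ is a path in $X$ from $x_n$ to $y_n$, then $(t,s)\mapsto\alpha(s)\wedge(2t-1)$ is a homotopy from $j_L\lambda_{x_n}$ to $j_L\lambda_{y_n}$. So $\Phi(a_p)=1$ for all $p\in K$. Conversely, if $\Phi(w)=1$, then Lemma \ref{cut} gives a finite $K_0\subseteq K$ with
\[
\rho_{K\setminus K_0}(w)=\rho_{K\setminus K_0}(\tau(w))=1.
\]
By Theorem \ref{classical}(b), $w$ lies in the normal closure of the $a_p$ with $p\in K_0$. The kernel of $\Phi$ is thus exactly $\langle\langle a_p:p\in K\rangle\rangle$, and by Theorem \ref{classical}(c) its image is isomorphic to $\pi_1(HA)$.
\end{proof}

This completes the proof of Theorem \ref{thmB}.

\end{document}
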